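\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}

\title{Shelah's polarized partition relation by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shelah's polarized partition theorem for a strong
limit singular $\mu$ with $2^\mu>\mu^+$. It uses neither pcf theory nor
elementary submodels.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of a theorem of Shelah \cite{Sh} on
colourings of $\mu^+\times\mu$. The notation is as follows.

\begin{definition}
Let $\alpha,\beta,\alpha',\beta'$ be ordinals and $\theta$ a cardinal. We write
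\[
\binom{\alpha}{\beta}\rightarrow\binom{\alpha'}{\beta'}^{1,1}_\theta
\]
when every $d:\alpha\times\beta\to\theta$ is constant on some product
$A\times B\subseteq\alpha\times\beta$ with $\otp(A)=\alpha'$ and
$\otp(B)=\beta'$.
\end{definition}

The theorem concerns a question of Erd\H{o}s and Hajnal, whose first instance
goes back to \cite[Problem 11]{EHR}:
\begin{description}
\item[$(*)$] Is it true that
$\binom{\mu^+}{\mu}\rightarrow\binom{\mu}{\mu}^{1,1}_\theta$ whenever $\mu$ is a
singular strong limit cardinal, $\cf(\mu)>\aleph_0$ and $\theta<\cf(\mu)$?
\end{description}
Shelah showed that the answer is positive if $2^\mu>\mu^+$, in every cofinality
and with a first side of order type $\mu+1$. Kojman \cite{Ko} simplified the
proof by removing its use of the ideal $I[\lambda]$. Garti and Villaveces
\cite{GV}, building on both papers, replaced $\mu+1$ by an arbitrary ordinal
below $\mu^+$. For general background see \cite{HL}.

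The proofs in \cite{Sh}, \cite{Ko} and \cite{GV} all rest on a deep result of pcf
theory (see \cite{CA} and \cite[Theorem 1.4]{Sh}): under these hypotheses, some
product of regular cardinals cofinal in $\mu$ is $\mu^{++}$-directed modulo the
bounded ideal. Each builds a $\mu^+\times\cf(\mu)$ array of elementary submodels
and takes a function $f^*$ dominating their characteristic functions. Each then
uses a further chain of $\mu^+$ submodels in an induction that produces the
homogeneous sets.

The point of this note is that domination is not needed. The range of $f^*$ can
be replaced by any set $F\subseteq\mu$ of size $\cf(\mu)$ which is not contained
in any of $\mu^+$ given sets of size less than $\mu$. Such an $F$ exists because
there are $2^\mu$ candidates and at most $\mu^+$ of them fail. The submodels can
be dropped too, and all that we need is the following.

\begin{fact}\label{count}
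\begin{enumerate}
\item A singular strong limit cardinal $\mu$ has $2^\mu$ subsets of size
$\cf(\mu)$.
\item Let $\rho,\nu$ be cardinals. If a set of ordinals is split into at most
$\rho$ classes, then at most $\rho\cdot\nu$ of its elements have fewer than $\nu$
predecessors in their own class.
\end{enumerate}
\end{fact}

\begin{proof}
1) Let $\kappa=\cf(\mu)$ and let $\langle\mu_i:i<\kappa\rangle$ be cardinals
cofinal in $\mu$. A subset of $\mu$ is determined by its intersections with the
$\mu_i$, so $2^\mu\le\prod_{i<\kappa}2^{\mu_i}\le\mu^\kappa$. Every function from
$\kappa$ to $\mu$ is a subset of size $\kappa$ of $\kappa\times\mu$, a set of
size $\mu$.

2) Such an element is among the first $\nu$ elements of its class.
\end{proof}

\begin{remark}
Several ingredients below are Shelah's. The reduction of part 1) of
Theorem~\ref{main} to part 2), the decomposition of ordinals into small sets
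$a^\alpha_i$, the fixing of the colours on $\cf(\mu)$ distinguished columns, and
the assembly of $A$ and $B$ from $\cf(\mu)$ blocks come from the proof of
\cite[Theorem 2.1]{Sh}. Classifying rows by their initial segments comes from his
argument for limits of measurable cardinals \cite[Theorem 2.2]{Sh}, as does the
choice of one row from each of many intervals in Theorem~\ref{long}. What is new,
as far as we know, is the choice of the distinguished columns by counting, and
the resulting proof without pcf theory.
\end{remark}

\section{Main result}

\begin{theorem}[Shelah]\label{main}
Let $\mu$ be a singular strong limit cardinal with $2^\mu>\mu^+$.
\begin{enumerate}
\item For every $\theta<\cf(\mu)$,
\[
\binom{\mu^+}{\mu}\rightarrow\binom{\mu+1}{\mu}^{1,1}_\theta .
\]
\item For every $\theta<\mu$ and every $d:\mu^+\times\mu\to\theta$ there are
$A\subseteq\mu^+$ of order type $\mu+1$ and $B\subseteq\mu$ of order type $\mu$
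such that $d(x,z)=d(x',z)$ for all $x,x'\in A$ and $z\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Take $A,B$ from part 2). The colour on $A\times B$ is a function of $z\in B$
alone. As $\theta<\cf(\mu)$, this function is constant on a subset of $B$ of size
$\mu$.

\medskip\noindent
2) Call the elements of $\mu^+$ \emph{rows} and the elements of $\mu$
\emph{columns}. Rows $x,x'$ \emph{agree on} a set $Y$ of columns if
$d(x,y)=d(x',y)$ for all $y\in Y$. Agreement of two columns on a set of rows is
defined symmetrically. Since $\mu$ is a strong limit, agreement on a set of size
less than $\mu$ is an equivalence relation with fewer than $\mu$ classes.

Let $\kappa=\cf(\mu)$ and let $\langle\mu_i:i<\kappa\rangle$ be an increasing
sequence of infinite cardinals with limit $\mu$. For each $\alpha<\mu^+$ write
$\alpha+1$ as an increasing union $\bigcup_{i<\kappa}a^\alpha_i$, where
$\alpha\in a^\alpha_0$ and $|a^\alpha_i|\le\mu_i$.

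\medskip\noindent
\emph{Step 1: a set of columns.} For $\alpha<\mu^+$ and $i<\kappa$ let
\[
R^\alpha_i=\{y<\mu:\text{fewer than $\mu_i$ columns $z<y$ agree with $y$ on }
a^\alpha_i\}.
\]
By Fact~\ref{count}(2) we have $|R^\alpha_i|<\mu$, so $R^\alpha_i$ has fewer than
$\mu$ subsets. Hence at most $\mu^+$ sets are contained in some $R^\alpha_i$. By
Fact~\ref{count}(1) and $2^\mu>\mu^+$, there is $F\subseteq\mu$ of size $\kappa$
such that
\[
F\not\subseteq R^\alpha_i\qquad\text{for all }\alpha<\mu^+\text{ and }i<\kappa .
\]

\medskip\noindent
\emph{Step 2: a row.} For each ordinal $\nu<\mu$, Fact~\ref{count}(2) shows that
at most $\mu$ rows have fewer than $\mu$ predecessors agreeing with them on
$F\cup\nu$. There are only $\mu$ values of $\nu$, so we can fix $\alpha<\mu^+$
such that
\[
X_\nu=\{x<\alpha: x\text{ agrees with $\alpha$ on }F\cup\nu\}
\]
has size $\mu$ for every $\nu<\mu$.

\medskip\noindent
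\emph{Step 3: the product.} For $i<\kappa$ pick $y_i\in F\setminus R^\alpha_i$
and put
\[
B_i=\{z<y_i: z\text{ agrees with $y_i$ on }a^\alpha_i\}.
\]
Then $|B_i|\ge\mu_i$, and in particular $y_i\ge\mu_i$. The set $X_{y_i}$ has size
$\mu>\kappa\cdot\mu_i$ and is covered by the increasing sequence
$\langle a^\alpha_j:j<\kappa\rangle$. So we can choose $h(i)<\kappa$ so large
that $y_i\le\mu_{h(i)}$ and the set
\[
A_i=X_{y_i}\cap a^\alpha_{h(i)}
\]
has size at least $\mu_i$. As $\kappa$ is regular, there is an unbounded
$I\subseteq\kappa$ such that $h(i)\le j$ whenever $i<j$ are in $I$. For such
$i<j$ we have $A_i\subseteq a^\alpha_j$ and $y_i\le\mu_j\le y_j$.

We claim that $d(x,z)=d(\alpha,z)$ whenever $i,j\in I$, $x\in A_i$ and
$z\in B_j$. If $j\le i$, then $z<y_j\le y_i$, and $x$ agrees with $\alpha$ on all
columns below $y_i$. If $i<j$, then
\[
d(x,z)=d(x,y_j)=d(\alpha,y_j)=d(\alpha,z).
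\]
Here the outer equalities hold because $x,\alpha\in a^\alpha_j$ and $z\in B_j$,
and the middle one holds because $y_j\in F$ and $x\in X_{y_i}$. This proves the
claim.

The sets $\bigcup_{i\in I}A_i\subseteq\alpha$ and
$B=\bigcup_{i\in I}B_i\subseteq\mu$ both have size $\mu$. Let $A$ consist of the
first $\mu$ elements of the former, together with $\alpha$. Then
$\otp(A)=\mu+1$, $\otp(B)=\mu$, and every row in $A$ agrees with $\alpha$ on $B$.
\end{proof}

With one more application of the pigeonhole principle, the method also gives the
theorem of Garti and Villaveces \cite{GV}, which is part 1) of the next
statement.

\begin{theorem}\label{long}
Let $\mu$ be a singular strong limit cardinal with $2^\mu>\mu^+$, and let
$\tau<\mu^+$.
\begin{enumerate}
\item For every $\theta<\cf(\mu)$,
\[
\binom{\mu^+}{\mu}\rightarrow\binom{\tau}{\mu}^{1,1}_\theta .
\]
\item For every $\theta<\mu$ and every $d:\mu^+\times\mu\to\theta$ there are
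$A\subseteq\mu^+$ of order type $\tau$ and $B\subseteq\mu$ of order type $\mu$
such that all rows in $A$ agree on $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before it suffices to prove 2). Keep $\kappa$, $\mu_i$ and $a^\alpha_i$ as
above, and for $\delta<\mu^+$ and $i<\kappa$ put
\[
b^\delta_i=\bigcup\{a^\gamma_i:\gamma\in a^\delta_i\}.
\]
Then $a^\delta_i\subseteq b^\delta_i$ and $|b^\delta_i|\le\mu_i$. Step 1 used
only this bound on the size, so let $F$ be the set that it gives for the sets
$b^\delta_i$.

The relations of agreement on $F\cup\mu_k$, for $k<\kappa$, have at most $\mu$
classes altogether. Choose a row $\alpha$ lying in none of those classes which
are bounded in $\mu^+$. Then for each $k<\kappa$ the set $W_k$ of rows agreeing
with $\alpha$ on $F\cup\mu_k$ is unbounded in $\mu^+$. Choose an increasing
sequence $\langle\gamma_\zeta:\zeta<\mu^+\rangle$ in $\mu^+$ such that every
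interval $(\gamma_\zeta,\gamma_{\zeta+1})$ meets every $W_k$. For $\zeta<\mu^+$
and $k<\kappa$ pick $x_{\zeta,k}$ and $g_\zeta(k)<\kappa$ with
\[
x_{\zeta,k}\in W_k\cap(\gamma_\zeta,\gamma_{\zeta+1})\cap
a^{\gamma_{\zeta+1}}_{g_\zeta(k)} .
\]
Since $\kappa^\kappa<\mu$, a single $g:\kappa\to\kappa$ equals $g_\zeta$ for
$\mu^+$ many $\zeta$. Let $Z$ consist of the first $\tau$ of these $\zeta$, and
fix $\delta<\mu^+$ above $\alpha$ and above all $\gamma_{\zeta+1}$ with
$\zeta\in Z$.

By the choice of $F$, for each $i<\kappa$ there is $y_i\in F$ such that the set
$B_i$ of columns $z<y_i$ agreeing with $y_i$ on $b^\delta_i$ has size at least
$\mu_i$. Choose $h(i)<\kappa$ with $y_i\le\mu_{h(i)}$. Take an unbounded
$I\subseteq\kappa$ such that $\alpha\in a^\delta_i$ for all $i\in I$, and such
that $h(i)\le j$ and $g(h(i))\le j$ whenever $i<j$ are in $I$. Again
$y_i\le\mu_j\le y_j$ for $i<j$ in $I$. For $\zeta\in Z$ choose $i(\zeta)\in I$
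with $\gamma_{\zeta+1}\in a^\delta_{i(\zeta)}$, and let
$x_\zeta=x_{\zeta,h(i(\zeta))}$. Then $A=\{x_\zeta:\zeta\in Z\}$ has order type
$\tau$, and $B=\bigcup_{j\in I}B_j$ has order type $\mu$.

Let $\zeta\in Z$, $i=i(\zeta)$, $j\in I$ and $z\in B_j$. If $j\le i$, then
$z<y_j\le y_i\le\mu_{h(i)}$ and $x_\zeta\in W_{h(i)}$, so
$d(x_\zeta,z)=d(\alpha,z)$. If $i<j$, then $\gamma_{\zeta+1}\in a^\delta_j$ and
$x_\zeta\in a^{\gamma_{\zeta+1}}_{g(h(i))}\subseteq a^{\gamma_{\zeta+1}}_j$. Thus
both $x_\zeta$ and $\alpha$ lie in $b^\delta_j$, and since they agree on $F$,
\[
d(x_\zeta,z)=d(x_\zeta,y_j)=d(\alpha,y_j)=d(\alpha,z).
\]
So every row in $A$ agrees with $\alpha$ on $B$.
\end{proof}

\end{document}
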